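\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\oV{\overline V}
\newcommand{\one}{\mathbf 1}

\title[BV functions and De Giorgi's formula]{BV functions in Hilbert spaces:\\ De Giorgi's formula without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C20, 26E15, 49Q15, 47D07}
\keywords{Bounded variation functions, differentiable measures, Markov semigroups, log-concave measures.}

\begin{document}

\begin{abstract}
Let $\nu$ be a Fomin differentiable probability measure on a Hilbert space. We prove that the four classical definitions of $BV$ function (by measure derivatives, by duality, by approximation and by a semigroup) agree on $L^{q'}$ if the logarithmic derivative of $\nu$ is monotone up to an error in $L^q$, $q\ge2$. This covers every measure with finite Fisher information relative to a Gaussian measure, and the exponent $q'$ is optimal. With no additional assumption the equivalence is false, even for log-concave measures. For these we give a necessary and sufficient condition for the variations to coincide.
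\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the equivalence of the usual definitions of bounded variation ($BV$) functions, in a separable real Hilbert space $X$ with a Borel probability measure $\nu$. We work in a slight enlargement of the setting of Da Prato and Lunardi \cite{DPL}. An operator $R\in\mathcal L(X)$ is fixed, and $\nu$ obeys an integration by parts formula for $R\nabla$ on the space $C^1_b(X)$ of the bounded $C^1$ functions with bounded gradient.

\begin{Hypothesis}\label{H1}
There are $q\in[2,+\infty)$ and a dense subspace $Z$ of $X$ with the following properties.
\begin{itemize}
\item[(i)] For every $z\in Z$ there is $v_z\in L^q(X,\nu)$ such that
\begin{equation}\label{ibp}
\int_X\langle R\nabla\varphi,z\rangle\,d\nu=\int_X\varphi\,v_z\,d\nu,\qquad\varphi\in C^1_b(X).
\end{equation}
\item[(ii)] There is a linearly independent sequence $(\ell_i)$ with dense span, such that the nonzero vectors among $z_i:=R\ell_i$ are orthonormal and belong to $Z$. If $\Pi_n$ is the orthogonal projection on the span of $z_1,\dots,z_n$, then $v_{\Pi_nz}\to v_z$ in $L^q(X,\nu)$ for every $z\in Z$.
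\end{itemize}
\end{Hypothesis}

The space $BV$ of \cite{DPL} corresponds to $Z=X$, with (i) assumed for all $q$. The space $BV_0$ of \cite{DPL} corresponds to $R=I$ and a proper subspace $Z$. In both cases (ii) is automatic, see Section \ref{prel}. We set $x_i:=\langle x,\ell_i\rangle$, $v_i:=v_{z_i}$, $I_n:=\{i\le n: z_i\neq0\}$ and $q':=q/(q-1)$.

Let $M$ be the closure of $R\nabla$ in $L^p(X,\nu)$, with domain $W^{1,p}(X,\nu)$, and let $T(t)$ be the Markov semigroup of the form $\int_X\|Mf\|^2d\nu$. A \emph{test field} is a finite sum $F=\sum f_ky_k$ with $f_k\in C^1_b(X)$ and $y_k\in Z$; we set $M^*F:=\sum(v_{y_k}f_k-\langle R\nabla f_k,y_k\rangle)$. Let $u\in L^1(X,\nu)$ be such that $uv_z\in L^1(X,\nu)$ for all $z\in Z$. Then $u\in BV(X,\nu)$ means that there is an $X$-valued Borel measure $m$ of finite total variation with
\begin{equation}\label{defBV}
\int_Xu\,M^*F\,d\nu=\int_X\langle F,dm\rangle\qquad\text{for every test field }F.
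\end{equation}
The variation and the relaxed variation of $u$ are
\begin{align*}
V(u)&:=\sup\Big\{\int_Xu\,M^*F\,d\nu:\ F\text{ test field},\ \|F\|_\infty\le1\Big\},\\
\oV(u)&:=\inf\Big\{\liminf_{n\to\infty}\int_X\|R\nabla\varphi_n\|\,d\nu:\ \varphi_n\in C^1_b(X),\ \varphi_n\to u\text{ in }L^1(X,\nu)\Big\}.
\end{align*}
We compare the four conditions
\[
\text{(a) } u\in BV(X,\nu),\quad \text{(b) } V(u)<\infty,\quad \text{(c) } \oV(u)<\infty,\quad
\text{(d) } \liminf_{t\to0}\int_X\|MT(t)u\|\,d\nu<\infty .
\]
The last one is modelled on De Giorgi's original definition.

For Gaussian measures they are equivalent \cite{FH,AMMP}. For general $\nu$, the main result of \cite{DPL} (Theorems 3.5 and 3.12 there) is the equivalence of (a) and (b) for $u\in L^p(X,\nu)$, $p>1$. Related results, also on domains, are in \cite{BPS,AMM}. Conditions (c) and (d) are reached in \cite{DPL} through commutation formulae between a semigroup and the gradient. These are checked for $\nu=e^{-2U}\gamma$, where $\gamma$ is Gaussian and $U$ is convex with Lipschitz gradient (see also \cite{ADGP}), and partly for the invariant measure of a reaction-diffusion equation. The extension to convex domains in \cite{AFP} also requires convexity and second derivatives of $U$. On weighted manifolds De Giorgi's formula is known under a Kato condition on the curvature \cite{GP}, and for compactly supported functions and arbitrary smooth weights \cite{Ge}. In metric measure spaces it is known under a Bakry--\'Emery condition, for the relaxed variation \cite{MMS}.

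The assumption that we use involves no derivative of the functions $v_i$.

\begin{Hypothesis}\label{H2}
There are $K,\kappa\ge0$ such that, for infinitely many $n$, there exists $B=(B_i)_{i\in I_n}\in C^\infty(\R^n;\R^{I_n})$, with bounded derivatives of every positive order, satisfying
\begin{gather}
\sum_{i,j\in I_n}\partial_jB_i(\xi)\,\eta_i\eta_j\ge-K|\eta|^2,\qquad\xi\in\R^n,\ \eta\in\R^{I_n},\label{mono}\\
\|b\|_{L^q(X,\nu;X)}\le\kappa,\qquad\text{where}\quad b:=\sum_{i\in I_n}\big(v_i-B_i(x_1,\dots,x_n)\big)z_i.\label{defb}
\end{gather}
\end{Hypothesis}

\begin{Theorem}\label{main}
Let Hypothesis \ref{H1} hold.
\begin{itemize}
\item[(i)] If $u\in L^1(X,\nu)$ and $uv_z\in L^1(X,\nu)$ for all $z\in Z$, then {\rm(a)} and {\rm(b)} are equivalent, and in this case $|m|(X)=V(u)$.
\item[(ii)] If Hypothesis \ref{H2} holds too, then for every $u\in L^{q'}(X,\nu)$ conditions {\rm(a)--(d)} are equivalent, and
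\begin{equation}\label{DG}
V(u)=\oV(u)=\lim_{t\to0}\int_X\|MT(t)u\|\,d\nu .
\end{equation}
\end{itemize}
\end{Theorem}

Statement (i) is a small addition to the known results; the substance is in (ii). Hypothesis \ref{H2} holds with $B=0$ if $R$ has finite rank, in particular in finite dimension. It holds for $\nu=w\gamma$ as soon as $w$ is a Sobolev function with $\|Mw\|/w\in L^q(X,\nu)$. So no convexity and no second derivatives of the weight are needed. As a special case we obtain the implication left open in \cite[Theorem 5.4, Remark 5.5]{DPL}.

For log-concave measures we can say exactly when \eqref{DG} holds. Let $W^{1,2}_+(X,\nu)$ be the space of all $f\in L^2(X,\nu)$ for which there is $M^+f\in L^2(X,\nu;X)$ such that $\int_XfM^*F\,d\nu=\int_X\langle M^+f,F\rangle d\nu$ for every test field. It is a Hilbert space with the graph norm, and $W^{1,2}(X,\nu)$ is a closed subspace of it. Let $T^+(t)$ be the semigroup of the form $\int_X\|M^+f\|^2d\nu$.

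\begin{Theorem}\label{logconc}
Let Hypothesis \ref{H1} hold and let $\nu$ be log-concave.
\begin{itemize}
\item[(i)] For every $u\in L^2(X,\nu)$, $\int_X\|M^+T^+(t)u\|\,d\nu$ increases to $V(u)$ as $t\downarrow0$.
\item[(ii)] The following are equivalent: $(\alpha)$ $W^{1,2}_+(X,\nu)=W^{1,2}(X,\nu)$; $(\beta)$ formula \eqref{DG} holds for all $u\in L^{q'}(X,\nu)$; $(\gamma)$ $V=\oV$ on $L^2(X,\nu)$.
\item[(iii)] These properties hold if $\nu$ is absolutely continuous with respect to a probability measure under which the $x_i$ are independent.
\end{itemize}
\end{Theorem}

One would like \eqref{DG} to follow from Hypothesis \ref{H1} alone, at least for log-concave measures or for measures equivalent to a Gaussian one. This is false in both cases, and the exponent $q'$ cannot be lowered.

\begin{Theorem}\label{counter}
Let $\dim X=\infty$. The measures below satisfy Hypothesis \ref{H1} with $Z=X$ and with every finite exponent.
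\begin{itemize}
\item[(i)] There are $R$, a log-concave measure $\nu$ and a Borel set $E$ such that $V(\one_E)=0$ and $\oV(\one_E)=+\infty$.
\item[(ii)] Let $\gamma$ be a nondegenerate centered Gaussian measure with covariance $Q$, let $R=Q^{1/2}$, $q\ge2$ and $1<p<q'$. There are a measure $\nu=w\gamma$, with $w$ positive and bounded, satisfying Hypothesis \ref{H2} with exponent $q$, and $u\in L^p(X,\nu)$ satisfying {\rm(a), (b), (c)} but not {\rm(d)}. If Hypothesis \ref{H2} is not required, $u$ may be taken in $\bigcap_{p<\infty}L^p(X,\nu)$.
\end{itemize}
\end{Theorem}

In example (i) we have $T^+(t)\ne T(t)$, so that Markov uniqueness fails. Other infinite dimensional examples of this failure are in \cite[Ch. 5]{Eb} and \cite{AMR}. The point here is that $\nu$ is log-concave and differentiable along all of $R^*(X)$. For the Dirichlet form and the heat flow of a general log-concave measure see \cite{AGSS}.

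Let us describe the proof of \eqref{DG}. As in \cite{GP,BS}, we move the semigroup onto the test field, which evolves as a $1$-form. However, we let it evolve with the drift $B$ instead of the true one. Comparisons with cylindrical drifts of this kind come from the uniqueness theory of Dirichlet operators \cite{AKR,Eb}. The resulting error contains $b$ but no derivative of $b$. This settles the analogue of \eqref{DG} for the resolvent. For the semigroup it leaves a time integral that converges if $u$ is a bounded $BV$ function, and may diverge logarithmically if $u$ is only in $L^{q'}$. We reach $L^{q'}$ by estimating the entropy of the semigroup relative to the resolvent.

We do not consider exponents $q<2$, nor domains. Each gradient is paired with the semigroup of its own Dirichlet form, as in \cite{AFP} and in the statements of \cite{DPL} about $BV_0$.

\section{Notation and preliminaries}\label{prel}

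Hypothesis \ref{H1} is in force in Sections \ref{prel} and \ref{BV}. We write $L^p$, $W^{1,p}$, $\|\cdot\|_p$ for spaces and norms relative to $\nu$, and
\[
A(f):=\int_X\|Mf\|\,d\nu,\qquad\partial_if:=\langle Mf,z_i\rangle .
\]
The operator $R\nabla$ is closable in every $L^p$, $1\le p<\infty$, by the proof of \cite[Proposition 2.3]{DPL}, which uses \eqref{ibp} only along an orthonormal basis. The notation is that of the case $\dim X=\infty$; otherwise one takes $n=\dim X$ throughout.

If $Z=X$, Hypothesis \ref{H1}(ii) follows from (i). Indeed, we join an orthonormal basis of $\ker R$ to a total sequence in $(\ker R)^\perp$, orthonormalized for $\langle R\,\cdot,R\,\cdot\rangle$. The map $z\mapsto v_z$ is continuous by the Closed Graph Theorem and vanishes on $R(X)^\perp$, so that $v_{\Pi_nz}\to v_z$. For the space $BV_0$ of \cite{DPL} one takes as $(\ell_i)$ the eigenbasis assumed there, and uses the same continuity.

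\subsection{Cylindrical functions and variations}
Let $\cC$ be the space of the functions $\psi(x_1,\dots,x_n)$ with $n\in\N$ and $\psi\in C^\infty_b(\R^n)$. We identify such a function with $\psi$; for $i\in I_n$, $\partial_i\psi$ is the usual partial derivative. Let $\widetilde\cC$ be the space of the fields $F=\sum_{i\in I_n}F_iz_i$ with $n\in\N$, $F_i\in\cC$.

Composing with the orthogonal projections on the spans of $\ell_1,\dots,\ell_n$ and mollifying, we see that $\cC$ is dense in $W^{1,p}$. For a test field $F$, Hypothesis \ref{H1}(ii) gives $M^*\Pi_nF\to M^*F$ in $L^q$. None of these operations increases sup norms. Hence fields in $\widetilde\cC$ suffice in the definition of $V(u)$ for $u\in L^{q'}$, and in the definition of $M^+f$, which takes values in $\overline{R(X)}$. Moreover $V$ is lower semicontinuous on $L^{q'}$, $V(f)=A(f)$ for $f\in W^{1,q'}$, and $V(f)=\|M^+f\|_1$ for $f\in W^{1,2}_+$.

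The functional $\oV$ is subadditive and lower semicontinuous on $L^1$, and $\oV\le A$ on $W^{1,1}$. We set $\tau_k(s):=\max\{-k,\min\{s,k\}\}$.

\begin{Lemma}\label{trunc}
If $\oV(u)<\infty$, then $\oV(u^\pm)\le\oV(u)$, $\oV(\tau_ku)\le\oV(u)$ and $\lim_{k\to\infty}\oV(u-\tau_ku)=0$. If moreover $u\in L^p$, $p<\infty$, there are $\varphi_n\in C^1_b(X)$ such that $\varphi_n\to u$ in $L^p$ and $A(\varphi_n)\to\oV(u)$. In particular, $V\le\oV$ on $L^{q'}$.
\end{Lemma}
\begin{proof}
Let $\tau$ be nondecreasing and $1$-Lipschitz, and let $\tau^n\to\tau$ uniformly, with $\tau^n$ smooth and $0\le(\tau^n)'\le1$. Since $A(\tau^n(\varphi))+A(\varphi-\tau^n(\varphi))=A(\varphi)$ for $\varphi\in C^1_b(X)$, we get $\oV(\tau(u))+\oV(u-\tau(u))\le\oV(u)$. The first assertions follow, because $\oV(u)\le\liminf_k\oV(\tau_ku)$. The approximations of $\tau_ku$ so obtained are uniformly bounded, so that they converge in $L^p$. A diagonal argument gives $(\varphi_n)$.
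\end{proof}

\subsection{The semigroup}
Let $L$ be the generator of $T(t)$, let $D_r$ be its domain in $L^r$, and set
\[
J_t:=(I-tL)^{-1}=\frac1t\int_0^\infty e^{-s/t}T(s)\,ds .
\]
Every $\psi\in\cC$ belongs to $D_2$, with $L\psi=-M^*M\psi$. Let $S_t$ denote either $T(t)$ or $J_t$. For $1<r\le2$, $S_t$ maps $L^r$ into $W^{1,r}$ and
\begin{equation}\label{Lr}
t\|LS_tf\|_r+\sqrt t\,\|MS_tf\|_r\le C_r\|f\|_r .
\end{equation}
Indeed, symmetric Markov semigroups are bounded analytic in $L^r$ \cite[Ch. III]{St}, which is the bound for $LT(t)$. For the gradient we recall the classical argument (see \cite{CD}). If $f$ lies between two positive constants and $g=T(t)f$, then
\[
(r-1)\int_Xg^{r-2}\|Mg\|^2d\nu=-\int_Xg^{r-1}Lg\,d\nu\le Ct^{-1}\|f\|_r^r,
\]
and H\"older's inequality gives the bound for $Mg$. It extends to $L^r$ by linearity and density. The case of $J_t$ follows by integration and from $tLJ_t=J_t-I$.

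By the spectral theorem, for $f\in L^2$ and $h\in W^{1,2}$ we have
\begin{equation}\label{L2}
\|S_tf-f\|_2+t\|LS_tf\|_2+\sqrt t\,\|MS_tf\|_2\le C\big(\|f-h\|_2+\sqrt t\,\|Mh\|_2\big).
\end{equation}
So, by density, the left hand side of \eqref{Lr} tends to $0$ as $t\to0$ for every $f\in L^r$. Finally, Lemma \ref{trunc} gives
\begin{equation}\label{easy}
V(u)\le\oV(u)\le\liminf_{t\to0}A(S_tu),\qquad u\in L^{q'}.
\end{equation}

\section{$BV$ functions}\label{BV}

We begin with the vector measure. We use the criterion for Skorohod differentiability (\cite[Section 3.6]{Bo}; compare \cite[Theorem 1.2]{DPL}): if $\lambda$ is a finite real Borel measure on $X$, $h\in X$, and the functional $\varphi\mapsto\int_X\langle\nabla\varphi,h\rangle d\lambda$ on $C^1_b(X)$ is bounded for the sup norm, then it is represented by a finite Borel measure.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Formula \eqref{defBV} implies $V(u)\le|m|(X)$. Conversely, let $V(u)<\infty$ and $z\in Z$. The criterion, with $\lambda=u\nu$ and $h=R^*z$, gives a unique real measure $m_z$ such that $\int_XuM^*(\varphi z)d\nu=\int_X\varphi\,dm_z$ for $\varphi\in C^1_b(X)$. It depends linearly on $z$, and $|m_z|(X)\le V(u)\|z\|$.

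Let $(y_k)\subset Z$ be an orthonormal basis of $X$. The measures $\sum_{k\le n}m_{y_k}y_k$ have total variation at most $V(u)$. By \cite[Lemma 2.8]{DPL}, such a bound yields an $X$-valued measure $m$ with $|m|(X)\le V(u)$ and $\langle m,y_k\rangle=m_{y_k}$ for all $k$. The maps $z\mapsto m_z$ and $z\mapsto\langle m,z\rangle$ are continuous on $Z$ for the total variation norm, and they agree on a dense subspace. Hence they coincide, which is \eqref{defBV}.
\end{proof}

\subsection{A characterization through semigroups}
From now on $r:=q'$. Let $B$ be a map as in Hypothesis \ref{H2}, satisfying \eqref{mono} and such that $b\in L^q$. Indices $i,j$ run over $I_n$, a dot denotes the derivative in the time variable $s$, and
\[
\cL:=\sum_i(\partial_i^2-B_i\partial_i).
\]
The next lemma is finite dimensional, and it is proved in the Appendix.

\begin{Lemma}\label{finite}
Let $\psi\in C^\infty_b(\R^n)$ and $F\in C^\infty_b(\R^n;\R^{I_n})$, with $|\psi|\le1$, $|F|\le1$. The equations
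\begin{equation}\label{flows}
\dot\psi^s=\cL\psi^s,\qquad\dot F^s_j=\cL F^s_j-\sum_i(\partial_jB_i)F^s_i
\end{equation}
have solutions with initial data $\psi$, $F$, whose space derivatives of all orders are continuous and bounded on every strip $[0,s_0]\times\R^n$. If $\omega^s_{ij}:=\partial_iF^s_j-\partial_jF^s_i$, then everywhere
\[
|\psi^s|\le1,\qquad\|M\psi^s\|\le\frac{e^{Ks}}{\sqrt{2s}},\qquad|F^s|\le e^{2Ks},\qquad
\Big(\sum_{i,j}(\omega^s_{ij})^2\Big)^{1/2}\le e^{2Ks}\sqrt{2/s}.
\]
\end{Lemma}

We regard $F^s$ as an element of $\widetilde\cC$. Since $B_i\in L^q$, the maps $s\mapsto\psi^s$, $s\mapsto F^s$ are $C^1$ with values in $L^q$, and $s\mapsto M^*F^s$ is continuous in $L^q$. Our substitute for a commutation formula is the following identity.

\begin{Lemma}\label{comm}
For $f\in D_r$ and $s>0$,
\[
\int_XLf\,M^*F^s\,d\nu-\int_X\langle Mf,\dot F^s\rangle\,d\nu
=\int_X\Big(Lf\,\langle b,F^s\rangle-\sum_{i,j}b_i\,\omega^s_{ij}\,\partial_jf\Big)d\nu=:\mathcal R(f,s).
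\]
\end{Lemma}
\begin{proof}
By \eqref{Lr} all terms are continuous for the graph norm of $D_r$, so that we may assume $f\in D_2$. We drop $s$ and write $M^*F=\zeta+\langle b,F\rangle$, where $\zeta:=\sum_i(B_iF_i-\partial_iF_i)$. The function $\zeta$ and its gradient are bounded by a multiple of $1+|B|\in L^2$. A cutoff in $\R^n$ shows that $\zeta\in W^{1,2}$, so that
\[
\int_XLf\,\zeta\,d\nu=-\sum_j\int_X\partial_jf\,\partial_j\zeta\,d\nu .
\]
By \eqref{flows},
\[
-\partial_j\zeta-\dot F_j=\sum_i(B_i\omega_{ij}-\partial_i\omega_{ij})
=\sum_i(v_i\omega_{ij}-\partial_i\omega_{ij})-\sum_ib_i\omega_{ij}.
\]
It remains to see that $\sum_{i,j}\int_X\partial_jf\,(v_i\omega_{ij}-\partial_i\omega_{ij})\,d\nu=0$. For $f\in\cC$ this sum equals $\sum_{i,j}\int_X\omega_{ij}\partial_i\partial_jf\,d\nu$ by \eqref{ibp}, and it vanishes because $\omega$ is antisymmetric. By density it vanishes for $f\in W^{1,2}$.
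\end{proof}

In the rest of this subsection Hypothesis \ref{H2} holds, $C$ denotes constants depending only on $q$ and $K$, and
\[
t_0:=\frac1{1+4K},\qquad\cN(u):=V(u)+\kappa\|u\|_r .
\]

\begin{Proposition}\label{four}
For $u\in L^r$ and $0<t\le t_0$ we have
\begin{align}
A(J_tu)&\le\frac{V(u)}{1-2Kt}+C\kappa\big(t\|LJ_tu\|_r+\sqrt t\,\|MJ_tu\|_r\big)\le C\cN(u),\label{e1}\\
A(T(t)u)&\le e^{2Kt}V(u)+C\kappa\int_0^t\Big(\|LT(s)u\|_r+\frac{\|MT(s)u\|_r}{\sqrt{t-s}}\Big)ds,\label{e2}\\
\|u-J_tu\|_1&\le C\sqrt t\,\cN(u),\label{e3}\\
\|LT(2t)u\|_1&\le Ct^{-1/2}\big(A(T(t)u)+\kappa\|u\|_r\big).\label{e4}
\end{align}
\end{Proposition}
\begin{proof}
Each left hand side is a supremum over $F\in\widetilde\cC$ or over $\psi\in\cC$, bounded by $1$. Fix such $F$ and $\psi$. Take $n$ and $B$ from Hypothesis \ref{H2}, with $n$ so large that Lemma \ref{finite} applies to them. Then
\[
|\mathcal R(f,s)|\le\kappa e^{2Ks}\big(\|Lf\|_r+\sqrt{2/s}\,\|Mf\|_r\big).
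\]

Let $f=J_tu$ and $\alpha(s):=\int_X\langle Mf,F^s\rangle d\nu$. Since $tLf=f-u$, Lemma \ref{comm} gives
\[
\alpha(s)-t\alpha'(s)=\int_XuM^*F^sd\nu+t\,\mathcal R(f,s)\le e^{2Ks}V(u)+t\,\mathcal R(f,s).
\]
We multiply by $t^{-1}e^{-s/t}$ and integrate over $(0,\infty)$. As $\alpha(s)=O(e^{2Ks})$ and $2Kt\le1/2$, the left hand side becomes $\alpha(0)$. This and \eqref{Lr} prove \eqref{e1}.

By Lemma \ref{comm}, the function
\[
s\mapsto\int_X\langle MT(s)u,F^{t-s}\rangle\,d\nu=\int_XT(s)u\,M^*F^{t-s}\,d\nu
\]
has derivative $\mathcal R(T(s)u,t-s)$ in $(0,t)$. Its limit as $s\to0$ is at most $e^{2Kt}V(u)$, and \eqref{e2} follows.

For the last two estimates we write the first equation in \eqref{flows} as
\begin{equation}\label{scalar}
\dot\psi^s=L\psi^s+\langle b,M\psi^s\rangle .
\end{equation}
Let $g:=u-J_tu=-tLJ_tu$ and $\beta(s):=\int_Xg\,\psi^sd\nu$. Since $\int_XJ_tu\,L\psi^sd\nu=-\beta(s)/t$,
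\[
\frac{\beta(s)}t-\beta'(s)=\int_XuM^*M\psi^s\,d\nu-\int_Xg\,\langle b,M\psi^s\rangle\,d\nu\le2\,\cN(u)\frac{e^{Ks}}{\sqrt{2s}}.
\]
Multiplying by $e^{-s/t}$ and integrating we get $\beta(0)\le C\sqrt t\,\cN(u)$, whence \eqref{e3}.

Finally, \eqref{scalar} and Duhamel's formula give $\|\psi^t-T(t)\psi\|_q\le C\kappa\sqrt t$. Therefore
\[
\int_X\psi\,LT(2t)u\,d\nu\le-\int_X\langle M\psi^t,MT(t)u\rangle\,d\nu+C\kappa\sqrt t\,\|LT(t)u\|_r,
\]
and \eqref{e4} follows from Lemma \ref{finite} and \eqref{Lr}.
\end{proof}

For a general $u\in L^r$ we only know that $\|LT(s)u\|_r=o(1/s)$, which is not enough in \eqref{e2}. The next lemma transfers information from the resolvent to the semigroup. It does not use Hypothesis \ref{H2}.

\begin{Lemma}\label{entropy}
For $0\le\phi\in L^r$ and $t>0$,
\[
\frac1t\int_{t/2}^tA(T(s)\phi)\,ds\le e\,A(J_t\phi)+C\|\phi\|_1^{1/2}\Big(\frac{\|\phi\|_1}t+\|LT(t/4)\phi\|_1\Big)^{1/2}.
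\]
\end{Lemma}
\begin{proof}
By \eqref{Lr} we may assume that $\phi$ lies between two positive constants. Then so do $f=f(s):=T(s)\phi$ and $g:=J_t\phi$. Set
\[
h(s):=\frac{f(s)}g,\qquad\mathcal H(s):=\int_Xf\log h\,d\nu,\qquad\mathcal D(s):=\int_Xf\,\|M\log h\|^2d\nu .
\]
The formula for $J_t$ gives
\begin{equation}\label{mean}
\frac1t\int_0^th(s)\,ds\le e\qquad\nu\text{-a.e.}
\end{equation}
We have $\mathcal H\ge0$, because $f$ and $g$ have the same integral. Using
\begin{equation}\label{split}
Mf=f\,M\log h+h\,Mg
\end{equation}
and $Lg=(g-\phi)/t\le g/t$, we obtain
\[
\mathcal H'=-\int_X\langle Mf,M\log h\rangle\,d\nu=-\mathcal D+\int_Xh\,Lg\,d\nu\le-\mathcal D+\frac{\|\phi\|_1}t .
\]
So $\int_{t/2}^t\mathcal D\,ds\le\mathcal H(\sigma)+\|\phi\|_1$ for every $\sigma\in[t/4,t/2]$. For such $\sigma$,
\[
f(\sigma)\le f^*:=f(t/4)+\int_{t/4}^{t/2}|Lf(s)|\,ds,\qquad\|f^*\|_1\le\|\phi\|_1+t\|Lf(t/4)\|_1,
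\]
and $\mathcal H(\sigma)\le\int_Xf^*h(\sigma)\,d\nu$, since $\log h\le h$. Averaging over $\sigma$ and using \eqref{mean} we get
\[
\int_{t/2}^t\mathcal D(s)\,ds\le4e\|f^*\|_1+\|\phi\|_1 .
\]
By \eqref{split}, $A(f(s))\le\int_Xh(s)\|Mg\|\,d\nu+(\|\phi\|_1\mathcal D(s))^{1/2}$. We integrate over $(t/2,t)$, and conclude by \eqref{mean} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{easy} and statement (i), it is enough to prove that $\limsup_{t\to0}A(T(t)u)\le V(u)$ when $V(u)<\infty$.

\smallskip\noindent\emph{First step: $V=\oV$ on $L^r$.} The error term in \eqref{e1} tends to $0$ with $t$, as observed after \eqref{L2}. The claim follows from \eqref{easy} with $S_t=J_t$.

\smallskip\noindent\emph{Second step: bounded functions.} If $u\in L^\infty$, then by \eqref{e3}, for $s\le t_0$,
\[
\|u-J_su\|_2^2+s\|MJ_su\|_2^2=\int_Xu\,(u-J_su)\,d\nu\le C\sqrt s\,\|u\|_\infty\cN(u).
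\]
We apply \eqref{L2} at time $s$ with $f=u$, $h=J_su$, and insert the result in \eqref{e2}. This gives
\begin{equation}\label{rate}
A(T(t)u)\le e^{2Kt}V(u)+C\kappa\,t^{1/4}\big(\|u\|_\infty\cN(u)\big)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Third step: nonnegative functions.} Let $0\le\phi\in L^r$, $V(\phi)<\infty$, and $a(t):=A(T(t)\phi)$. We claim that
\begin{equation}\label{weak}
a(t)\le C\big(\cN(\phi)+t^{-1/2}\|\phi\|_1\big),\qquad0<t\le t_0 .
\end{equation}
By \eqref{e2} and \eqref{Lr},
\begin{equation}\label{almost}
A(T(\sigma)f)\le C\big(A(f)+\kappa\|f\|_r+\kappa\sigma\|Lf\|_r\big),\qquad f\in D_r,\ 0<\sigma\le t_0 .
\end{equation}
With $f=T(s)\phi$ and $\sigma=t-s$ we get $a(t)\le C(a(s)+\kappa\|\phi\|_r)$ for $t/2\le s<t$. We average over $s$, and use Lemma \ref{entropy}, \eqref{e1}, and \eqref{e4} at time $t/8$. With $y:=t^{-1/2}\|\phi\|_1$, the result is
\[
a(t)\le C\cN(\phi)+C\sqrt y\,\big(y+a(t/8)+\cN(\phi)\big)^{1/2}\le C\big(\cN(\phi)+y\big)+\tfrac16\,a(t/8).
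\]
The quantity $\Sigma(t):=\sup_{0<s\le t}\sqrt s\,a(s)$ is finite by \eqref{Lr}. Since $\sqrt8/6<1/2$, we obtain $\Sigma(t)\le C(\sqrt t\,\cN(\phi)+\|\phi\|_1)+\Sigma(t)/2$, and \eqref{weak} follows.

\smallskip\noindent\emph{Fourth step: the general case.} Fix $t\le t_0$ and write $u=J_tu+\phi_+-\phi_-$, where $\phi_\pm:=(u-J_tu)^\pm$. The first step, Lemma \ref{trunc} and \eqref{e1} give $\cN(\phi_\pm)\le C\cN(u)$, and \eqref{e3} gives $\|\phi_\pm\|_1\le C\sqrt t\,\cN(u)$. Applying \eqref{weak} to $\phi_\pm$ and \eqref{almost} to $f=J_tu$, we find
\[
A(T(t)u)\le C\cN(u),\qquad0<t\le t_0 .
\]
We use this estimate for $u-\tau_ku$, and \eqref{rate} for $\tau_ku$:
\[
\limsup_{t\to0}A(T(t)u)\le V(\tau_ku)+C\cN(u-\tau_ku).
\]
By the first step and Lemma \ref{trunc}, $V(\tau_ku)\le V(u)$ and $\cN(u-\tau_ku)\to0$ as $k\to\infty$.
\end{proof}

\subsection{Log-concave measures}
In this subsection $\nu$ is log-concave. Equivalently \cite{Bor}, the law of $(x_1,\dots,x_n)$ is log-concave for every $n$. We denote by $\E_n$ the conditional expectation given $x_1,\dots,x_n$.

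\begin{Lemma}\label{score}
For every $n$ and $\eps>0$ there is a smooth map $B$, with bounded derivatives of every positive order, such that \eqref{mono} holds with $K=0$, $b\in L^q$ and $\|\E_nb\|_q\le\eps$.
\end{Lemma}
\begin{proof}
Let $\xi=(x_1,\dots,x_n)$, $\bar v=(\E_nv_i)_{i\in I_n}$ and $Y=\xi+\sigma G$, where $G$ is an independent standard Gaussian vector. The density $e^{-\Phi}$ of $Y$ is smooth. We have $D^2\Phi\ge0$ by Pr\'ekopa's theorem, and $D^2\Phi=\sigma^{-2}I-\sigma^{-4}\mathrm{Cov}(\xi|Y)\le\sigma^{-2}I$. By \eqref{ibp}, $\partial_i\Phi(Y)=\E[\bar v_i|Y]$ for $i\in I_n$.

Set $B_i(y):=\E\,\partial_i\Phi(y+\sigma G)$. As a Gaussian convolution of a Lipschitz map, $B$ has the required regularity, and \eqref{mono} holds with $K=0$. For every bounded continuous $\chi:\R^n\to\R^{I_n}$, Jensen's inequality gives
\[
\|B(\xi)-\bar v\|_q\le\|\E[\bar v|Y]-\bar v\|_q\le2\|\bar v-\chi(Y)\|_q .
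\]
As $\sigma\to0$ the right hand side tends to $2\|\bar v-\chi(\xi)\|_q$, which can be made arbitrarily small.
\end{proof}

\begin{Lemma}\label{lip}
If $\|g\|_\infty\le1$, then $J_1g$ belongs to the $L^2$ closure of
\[
\mathcal K:=\{\varphi\in\cC:\ |\varphi|\le1\text{ and }\|R\nabla\varphi\|\le2\text{ everywhere}\}.
\]
In particular, $\|MJ_1g\|\le2$ a.e.
\end{Lemma}
\begin{proof}
We may assume that $g=\psi\in\cC$, $|\psi|\le1$. For large $n$ take $B$ from Lemma \ref{score} with $\eps=1/n$, and set $\varphi_n:=\int_0^ne^{-s}\psi^sds$. Then $\varphi_n\in\mathcal K$ by Lemma \ref{finite}, and by \eqref{scalar}
\[
\varphi_n-L\varphi_n=\psi-e^{-n}\psi^n+\langle b,M\varphi_n\rangle .
\]
We test this equation with a fixed $\chi\in\cC$. For large $n$ we may replace $b$ by $\E_nb$, so that the last two terms vanish in the limit. Hence $\varphi_n\to J_1\psi$ weakly in $W^{1,2}$. Since $\mathcal K$ is convex, the statement follows.
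\end{proof}

\begin{proof}[Proof of Theorem \ref{logconc}]
\emph{First step: $(\gamma)$ implies $(\alpha)$.} Let $\|g\|_\infty\le1$ and $h:=J_1g$. We claim that
\begin{equation}\label{green}
-\int_Xf\,Lh\,d\nu=\int_X\langle M^+f,Mh\rangle\,d\nu,\qquad f\in W^{1,2}_+ .
\end{equation}
This is enough: if $f$ is orthogonal to $W^{1,2}$ in $W^{1,2}_+$, then \eqref{green} gives $\int_Xfg\,d\nu=0$ for every bounded $g$.

For $\chi\in\cC$ set $\Lambda_f(\chi):=-\int_Xf\,(\chi Lh+\langle M\chi,Mh\rangle)\,d\nu$. If $\varphi\in C^1_b(X)$, then $\Lambda_\varphi(\chi)=\int_X\chi\langle M\varphi,Mh\rangle d\nu$. By $(\gamma)$ and Lemma \ref{trunc} there are $\varphi_n\in C^1_b(X)$ with $\varphi_n\to f$ in $L^2$ and $A(\varphi_n)\to\|M^+f\|_1$. If $0\le\chi\le1$, testing with the fields $\chi F$ gives
\[
\liminf_{n\to\infty}\int_X\chi\,\|M\varphi_n\|\,d\nu\ge\int_X\chi\,\|M^+f\|\,d\nu .
\]
The same holds for $1-\chi$. Hence these integrals converge to the right hand side, for every nonnegative $\chi\in\cC$. Applying this to $(\chi^2+\eps)^{1/2}$ and using Lemma \ref{lip}, we get
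\[
|\Lambda_f(\chi)|\le2\int_X|\chi|\,\|M^+f\|\,d\nu,\qquad\chi\in\cC .
\]
So $\Lambda_f(\chi)=\int_X\chi\,G_f\,d\nu$, where $G_f$ depends linearly on $f$ and $|G_f|\le2\|M^+f\|$ a.e. Replacing $f$ by $f-\varphi$ yields
\[
|G_f-\langle M\varphi,Mh\rangle|\le2\|M^+f-M\varphi\|\quad\text{a.e.},\qquad\varphi\in\cC .
\]
Let $\varphi$ run over the countably many functions $k\sin(k^{-1}\sum_{i\le n}c_ix_i)$, with $k,n\in\N$ and rational $c_i$. At each point their gradients are dense in $\overline{R(X)}$. Therefore $G_f=\langle M^+f,Mh\rangle$ a.e., and $\chi=1$ gives \eqref{green}.

\smallskip\noindent\emph{Second step: proof of {\rm(i)} and {\rm(ii)}.} The operator $R_k:=\Pi_kR$ satisfies Hypothesis \ref{H1} with the same $\ell_i$; we mark the corresponding objects with an index $k$. Only finitely many $v_i$ are involved now, and $\E_nv_i\to v_i$ in $L^q$. By Lemma \ref{score}, $R_k$ satisfies Hypothesis \ref{H2} with $K=0$ and with every $\kappa>0$. So \eqref{e1} gives
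\begin{equation}\label{contr}
V_k(J_{k,t}u)\le V_k(u)\le V(u),\qquad u\in L^r,\ 0<t\le1 .
\end{equation}
Moreover, by Theorem \ref{main} and the first step, the spaces $W^{1,2}$ and $W^{1,2}_+$ relative to $R_k$ coincide. It follows that the closed forms $\|M_kf\|_2^2$ increase to $\|M^+f\|_2^2$, all forms being $+\infty$ outside their domains. Monotone increasing convergence of closed forms to a densely defined one implies strong convergence of the resolvents \cite{Si}. Thus $J_{k,t}\to J^+_t$ strongly in $L^2$, where $J^+_t$ is associated to $T^+(t)$. Consequently $J_t^+$ is Markov and the convergence holds in $L^r$ too.

Each $F\in\widetilde\cC$ takes values in $\Pi_k(X)$ for large $k$, so that \eqref{contr} gives $V(J^+_tu)\le V(u)$. Since $T^+(t)u=\lim_{j\to\infty}(J^+_{t/j})^ju$, we get $V(T^+(t)u)\le V(u)$. By the semigroup law and lower semicontinuity, $V(T^+(t)u)$ increases to $V(u)$ as $t\downarrow0$, for every $u\in L^r$. This proves (i). Together with \eqref{easy} it also shows that $(\alpha)$ implies $(\beta)$. Obviously $(\beta)$ implies $(\gamma)$.

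\smallskip\noindent\emph{Third step: proof of {\rm(iii)}.} We use Lipschitz approximations, in the spirit of Hino's argument for convex subsets of the Wiener space \cite{Hi}. Let $\nu\ll\mu$, where the $x_i$ are independent under $\mu$, and let $\E^\mu_k$ be the conditional expectation under $\mu$ given $x_1,\dots,x_k$. The functions $h=J_1^+g$ with $\|g\|_\infty\le1$ span a dense subspace of $W^{1,2}_+$, so that it is enough to show that they belong to $W^{1,2}$.

By Lemma \ref{lip} for $R_k$ and the second step, there are $\varphi_k\in\cC$ with $|\varphi_k|\le1$, $\|R_k\nabla\varphi_k\|\le2$ everywhere, and $\varphi_k\to h$ in $L^2(X,\nu)$. By independence $\E^\mu_k\varphi_k\in\mathcal K$. Let $\Omega:=\{d\nu/d\mu>0\}$. Then $\one_\Omega\varphi_k\to\one_\Omega h$ in $L^1(X,\mu)$, and by martingale convergence
\[
\E^\mu_k[\one_\Omega\varphi_k]\to\one_\Omega h,\qquad
|\E^\mu_k[\one_{X\setminus\Omega}\varphi_k]|\le\E^\mu_k\one_{X\setminus\Omega}\to\one_{X\setminus\Omega}
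\]
in $L^1(X,\mu)$. So $\E^\mu_k\varphi_k\to h$ in $\nu$-measure. This sequence is bounded in $W^{1,2}$, and therefore $h\in W^{1,2}$.
\end{proof}

\section{Examples}

In this section $(e_i)$ is an orthonormal basis of $X$ and $Re_i=\sigma_ie_i$, with $(\sigma_i)$ positive and bounded. We take $\ell_i=e_i/\sigma_i$, so that $z_i=e_i$ and $x=\sum_i\sigma_ix_ie_i$. Whenever a Gaussian measure $\gamma$ appears, it is centered and its covariance satisfies $Qe_i=\lambda_ie_i$ with $\lambda_i>0$. The choices $R=Q^{1/2}$ and $R=I$ give the spaces $BV$ and $BV_0$ of \cite{DPL}.

\subsection{Weighted Gaussian measures}

\begin{Corollary}\label{weights}
Let $\nu=w\gamma$, where $w\in W^{1,1}(X,\gamma)$ and $\|Mw\|/w\in L^q(X,\nu)$ for some $q\in[2,\infty)$. Then Hypotheses \ref{H1} and \ref{H2} hold with $Z=\mathrm{span}\{e_i\}$, and \eqref{DG} holds for every $u\in L^{q'}(X,\nu)$.
\end{Corollary}
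\begin{proof}
Gaussian integration by parts gives \eqref{ibp} for $z=e_i$, with $v_i=\sigma_i^2x_i/\lambda_i-\partial_iw/w$, if $\varphi$ vanishes for large $|x_i|$. Take $\varphi=x_i|x_i|^{q-2}\chi(x_i/k)^q$, where $0\le\chi\le1$ is a cutoff function. Young's inequality bounds $\int_X|x_i|^q\chi(x_i/k)^qd\nu$ uniformly in $k$. Hence $x_i\in L^q(X,\nu)$, and \eqref{ibp} extends to $C^1_b(X)$. Hypothesis \ref{H2} holds with $B_i(\xi)=\sigma_i^2\xi_i/\lambda_i$ and $K=0$.
\end{proof}

If Hypothesis \ref{H1} holds with a larger $Z$ and the same $\ell_i$, the functional $V$ on $L^{q'}$ is unchanged, by Section \ref{prel}.

Consider the reaction-diffusion example of \cite[Section 5.1]{DPL}. There $X=L^2(0,1)$, $Q$ is half the inverse of the Dirichlet operator $-d^2/d\xi^2$, and $w$ is a multiple of $e^{-2U}$, where $U(x)=\int_0^1\Phi(x(\xi))d\xi$ and $\Phi'$ is an increasing polynomial of degree greater than $1$. The function $U$ is bounded below, and it belongs to $W^{1,p}(X,\gamma)$ with $R=I$ for all $p<\infty$, by \cite[Section 5]{DPL14}. Corollary \ref{weights} shows that, in the notation of \cite{DPL},
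\[
V_0(u)=\lim_{t\to0}\int_X\|\nabla T(t)u\|\,d\nu,\qquad u\in L^p(X,\nu),\ p>1 .
\]
This includes the converse that is missing in \cite[Theorem 5.4]{DPL}. The same holds for every polynomial $\Phi$ bounded from below, such as a double well, because $\Phi$ is a difference of two polynomials of the previous type.

Theorem \ref{logconc}(iii) applies to every log-concave $\nu\ll\gamma$ satisfying Hypothesis \ref{H1}, and to the non Gaussian product measures of \cite[Section 5.2]{DPL}.

\subsection{A log-concave measure without smooth approximation}
Here we prove Theorem \ref{counter}(i). We mix a family of mutually singular product measures $\nu_\theta$. The parameter $\theta$ is constant along the coordinate lines, but it changes along curves whose velocity lies in $R(X)$.

Let $\sum_i\sigma_i^2<\infty$. We split the coordinates into consecutive blocks $x^{(k)}\in\R^{N_k}$, with $N_k=2^k$, $k\ge1$. For $\theta\in[0,1]$ set
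\[
a_k(\theta):=\Big(1+\frac\theta{N_k}\Big)^{N_k-1},\qquad Y_k:=\Big(\frac{|x^{(k)}|}{\sqrt{N_k}}\Big)^{N_k}.
\]
Under $\nu_\theta$ the blocks are independent, with densities
\[
p_k=\frac{c_k}{a_k(\theta)}\exp\Big(-\frac{Y_k}{a_k(\theta)}\Big),
\]
where $1/c_k$ is the volume of the ball of radius $\sqrt{N_k}$ in $\R^{N_k}$. Thus the variables $E_k:=Y_k/a_k(\theta)$ are standard exponential, the directions $s_k:=x^{(k)}/|x^{(k)}|$ are uniform on the spheres, and all of them are independent. The second moments of the $x_i$ are bounded, so that $\nu_\theta$ is a measure on $X$. We define
\[
\nu:=\int_0^1\nu_\theta\,\pi(d\theta),\qquad\pi(d\theta):=c\,e^{-\theta^2/2}d\theta,
\]
where $c$ is the normalization constant.

\smallskip\noindent\emph{Log-concavity.} With $N=N_k$ we have
\[
-\log p_k=N^{-N/2}\frac{|x^{(k)}|^N}{(1+\theta/N)^{N-1}}+(N-1)\log\Big(1+\frac\theta N\Big)-\log c_k .
\]
The first term is jointly convex in $(x^{(k)},\theta)$, being the perspective of a convex function. The second derivative of the second term is at least $-1/N$. Since $\sum_k1/N_k=1$, the function $e^{-\theta^2/2}p_1\cdots p_k$ is jointly log-concave. By Pr\'ekopa's theorem the laws of $(x_1,\dots,x_n)$ under $\nu$ are log-concave, and so is $\nu$.

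\smallskip\noindent\emph{Differentiability.} Since $a_k(\theta)\to e^\theta$, the law of large numbers shows that the Borel function
\[
\Theta(x):=\log\Big(\limsup_{n\to\infty}\frac1n\sum_{k\le n}Y_k\Big)
\]
equals $\theta$, $\nu_\theta$-a.e. Let $z$ be a finite combination of the $e_i$, with blocks of coefficients $z^{(k)}$. Differentiating the densities, we see that $\nu_\theta$ satisfies \eqref{ibp} with
\[
v_z^\theta=\sum_ka_k(\theta)^{-1/N_k}E_k^{1-1/N_k}\sqrt{N_k}\,\langle s_k,z^{(k)}\rangle .
\]
For $2\le q<\infty$ the $k$-th term has $L^q$ norm at most $C_q|z^{(k)}|$. The terms are independent and centered, and the Marcinkiewicz--Zygmund inequality gives $\|v^\theta_z\|_{L^q(\nu_\theta)}\le C_q\|z\|$, uniformly in $\theta$. Set $v_z(x):=v_z^{\Theta(x)}(x)$, and extend $z\mapsto v_z$ to $X$ by continuity in $L^q(X,\nu)$. Integrating in $\theta$ we get, for every bounded Borel function $f$,
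\[
\int_Xf(\Theta)\big(\langle R\nabla\varphi,z\rangle-v_z\varphi\big)d\nu=0,\qquad z\in X,\ \varphi\in C^1_b(X).
\]
For $f=1$ this is Hypothesis \ref{H1}. In general it says that $V(f(\Theta))=0$.

\smallskip\noindent\emph{The relaxed variation.} Let $\xi$ have law $\nu_0$, and let $x(\theta)$ be the point with blocks $a_k(\theta)^{1/N_k}\xi^{(k)}$. Then $x(\theta)$ has law $\nu_\theta$. The derivative of $a_k^{1/N_k}$ lies in $[0,1/N_k]$, and
\[
S^2:=\sum_k\frac{|\xi^{(k)}|^2}{N_k^2}\qquad\text{satisfies}\qquad\E S^2=\sum_k\frac{\E[E_k^{2/N_k}]}{N_k}\le1 .
\]
The event $\{S\le2\}$ has probability at least $3/4$. On it, $\theta\mapsto x(\theta)$ is a $C^1$ curve with velocity $R\eta(\theta)$, $\|\eta(\theta)\|\le2$. For $\varphi\in C^1_b(X)$ set $\bar\varphi(\theta):=\E[\varphi(x(\theta))\,|\,S\le2]$. Then
\[
\int_0^1|\bar\varphi'|\,d\pi\le\frac83A(\varphi),\qquad\int_0^1|\bar\varphi-f|\,d\pi\le\frac43\|\varphi-f(\Theta)\|_1 .
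\]
So $\oV(f(\Theta))<\infty$ implies $f\in BV(0,1)$. The set $E:=\Theta^{-1}\big(\bigcup_{j\ge0}(2^{-2j-1},2^{-2j})\big)$ therefore satisfies $V(\one_E)=0$ and $\oV(\one_E)=+\infty$. \qed

\smallskip
By lower semicontinuity of $\oV$, no family of Sobolev functions converging to $\one_E$ has gradients bounded in $L^1$. So condition (d) fails for $\one_E$ with any smoothing semigroup. The same set is a counterexample for $BV_0$, because $\|R\nabla\varphi\|\le\|R\|\,\|\nabla\varphi\|$.

\subsection{Optimality of the exponent}
Here we prove Theorem \ref{counter}(ii). Now $R=Q^{1/2}$, and the $x_i$ are independent under $\gamma$, with standard Gaussian law $\gamma_1$. The function $u$ will jump only inside narrow wells of the weight, where jumps are cheap. The semigroup spreads its gradient outside the wells.

Fix $a>-1$ and $\eta>0$. For $j\ge j_0$, with $j_0$ large, let $y_j:=2^j$, let $\rho_j$ be the density of $\gamma_1$ at $y_j$, and set
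\[
N_j:=\lceil y_j^{-a}/\rho_j\rceil,\qquad\eps_j:=y_j^{-2\eta},\qquad\delta_j:=y_j^{-1-4\eta},\qquad\Delta_j:=[y_j-\delta_j,y_j+\delta_j].
\]
Let $w_j$ be smooth, with $\eps_j\le w_j\le1$, $w_j(y_j)=\eps_j$, $|w_j'|\le2/\delta_j$, and $w_j=1$ outside $\Delta_j$. Let $\nu_j$ be the normalization of $w_j\gamma_1$. We split $\N$ into blocks $\Lambda_j$ of cardinality $N_j$. Under $\nu$ the $x_i$ are independent, and $x_i$ has law $\nu_j$ for $i\in\Lambda_j$. Since
\[
N_j\gamma_1(\Delta_j)\le Cy_j^{-a-1-4\eta}
\]
is summable, the product of the normalization constants converges, and almost surely only finitely many factors $w_j(x_i)$ differ from $1$. Hence $\nu=w\gamma$ with $w$ positive and bounded.

\smallskip\noindent\emph{Integrability.} For $i\in\Lambda_j$ we have $v_i=x_i+b_i$, with $|b_i|\le2y_j^{1+6\eta}\one_{\Delta_j}(x_i)$. The $v_i$ are independent, centered and bounded in $L^s$ for each finite $s$. By the Marcinkiewicz--Zygmund inequality, Hypothesis \ref{H1} holds with $Z=X$ and every exponent. We set
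\[
u:=\sum_jy_j^{a+\eta}\sum_{i\in\Lambda_j}\one_{\{x_i>y_j\}} .
\]
A binomial variable with mean $\lambda\le1$ has $L^s$ norm at most $C_s\lambda^{1/s}$, and $N_j\nu_j((y_j,\infty))\le Cy_j^{-a-1}$. Therefore
\[
\Big\|\sum_i|b_i|\Big\|_q\le C\sum_jy_j^{1+6\eta-(a+1+4\eta)/q},\qquad\|u\|_p\le C\sum_jy_j^{a+\eta-(a+1)/p}.
\]
Given $p<q'$, choose $a+1=q(1+6\eta)$. The first series converges, so that Hypothesis \ref{H2} holds with $B_i(\xi)=\xi_i$. The second one converges for small $\eta$, because $q-1<q/p$. For the last assertion of the theorem choose instead $a=-1/2$, $\eta=1/4$; then $u\in L^p$ for every finite $p$.

\smallskip\noindent\emph{Conditions {\rm(a), (b), (c)}.} For $i\in\Lambda_j$, $\oV(\one_{\{x_i>y_j\}})$ is at most the density of $\nu_j$ at $y_j$. So
\[
V(u)\le\oV(u)\le C\sum_jy_j^{a+\eta}N_j\rho_j\eps_j\le C\sum_jy_j^{-\eta}<\infty,
\]
and $u\in BV(X,\nu)$ by Theorem \ref{main}(i).

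\smallskip\noindent\emph{Failure of {\rm(d)}.} For small $t$ choose $j$ with $y_j^{-1-\eta}\le\sqrt t<y_{j-1}^{-1-\eta}$, and drop the index $j$ from $y,\rho,\eps,\delta,\Delta$. Let $g:=\one_{(y,\infty)}$ and $i\in\Lambda_j$. Conditional expectation given a single coordinate does not increase the Dirichlet form, so that its range is invariant under $T(t)$. Hence $T(t)[g(x_i)]=f(x_i)$ with $f$ locally absolutely continuous, and by \eqref{Lr}
\[
\partial_iT(t)u=y^{a+\eta}f'(x_i).
\]
In \eqref{L2} we compare $g$ with a function that rises linearly from $0$ to $1$ on $[y,y+\sqrt t]$, and obtain
\[
\int_\R\big(|f-g|^2+t|f'|^2\big)d\nu_j\le C\rho\sqrt t .
\]
Let $P:=[y-1/y,y+1/y]$. The density of $\nu_j$ is at least $c\rho$ on $P\setminus\Delta$ and at least $c\eps\rho$ on $\Delta$. Consequently
\[
\int_{P\setminus\Delta}|f-g|^2ds\le Cy^{-1-\eta},\qquad\int_\Delta|f'|\,ds\le C\Big(\frac\delta{\eps\sqrt t}\Big)^{1/2}\le Cy^{-\eta/2}.
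\]
For small $t$, the first inequality shows that each component of $P\setminus\Delta$ contains a point where $|f-g|\le1/4$. Thus $\int_P|f'|ds\ge1/2$. By the second one, $\int_{P\setminus\Delta}|f'|ds\ge1/4$, and so $\int_P|f'|d\nu_j\ge c\rho$.

The events ``$x_i$ is the only coordinate of the block $\Lambda_j$ that lies in $P$'' are disjoint, and $N_j\nu_j(P)\le Cy^{-a-1}\le1/2$. Integrating $|\partial_iT(t)u|$ over the $i$-th event and summing, we get
\[
A(T(t)u)\ge c\,y^{a+\eta}N_j\rho\ge c\,y^\eta,
\]
which tends to $+\infty$ as $t\to0$. \qed

\appendix
\section{Proof of Lemma \ref{finite}}

For $\xi\in\R^n$ let $Y=Y(s,\xi)$ start at $\xi$ and solve
\[
dY_i=-B_i(Y)\,ds+\sqrt2\,dW_i\quad(i\in I_n),\qquad dY_i=0\quad(i\notin I_n),
\]
where the $W_i$ are independent Brownian motions. The noise is additive, so that the derivatives of $Y$ with respect to $\xi$ solve linear ordinary differential equations. On bounded time intervals they are bounded by deterministic constants. Hence
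\[
\psi^s(\xi):=\E\,\psi(Y),\qquad F^s_j(\xi):=\E\sum_iF_i(Y)\,\partial_jY_i
\]
have the stated regularity, and $|\psi^s|\le1$. The backward Kolmogorov equations for $Y$ and for the pair $(Y,\partial_jY)$ give \eqref{flows}.

The estimates follow from Bernstein's method. We drop the superscript $s$, denote by $D$ the gradient in the variables of $I_n$, use Hilbert--Schmidt norms for matrices, and set $\square:=\partial_s-\cL$. The field $D\psi$ solves the same equation as $F$. Differentiating that equation, the second derivatives of $B$ cancel in
\[
\square\,\omega_{ij}=-\sum_{k\in I_n}\big((\partial_iB_k)\,\omega_{kj}+(\partial_jB_k)\,\omega_{ik}\big).
\]
By \eqref{mono},
\begin{gather*}
\square\,\psi^2=-2|D\psi|^2,\qquad\square|D\psi|^2\le2K|D\psi|^2,\\
\square|F|^2\le-2|DF|^2+2K|F|^2,\qquad\square|\omega|^2\le4K|\omega|^2 .
\end{gather*}
Since $|\omega|^2\le4|DF|^2$, the functions
\[
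\Gamma_1:=\psi^2+2s|D\psi|^2,\qquad\Gamma_2:=|F|^2+\frac s2|\omega|^2
\]
satisfy $\square\Gamma_1\le2K\Gamma_1$ and $\square\Gamma_2\le4K\Gamma_2$. They are at most $1$ at $s=0$, and they are bounded with their space derivatives on strips. It\^o's formula along $Y$ gives $\Gamma_1\le e^{2Ks}$ and $\Gamma_2\le e^{4Ks}$, which yields the required estimates. \qed

\end{document}
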